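\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remarks}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{$\bullet$\medskip\par}
\newcommand{\boxedresult}[1]{\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\medskip}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}

\title{\bf Cauchy laws for relative class numbers\\
and second moments of Dirichlet $L$-functions,\\
and Kummer's conjecture for subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

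\begin{document}
\maketitle

\footnotetext{2020 Mathematics Subject Classification.
Primary: 11R29, 11M20. Secondary: 11F20, 11R18, 11R20, 11R45.
Key words and phrases: relative class number, Kummer's conjecture,
moments of Dirichlet $L$-functions, multiplicative subgroups,
Dedekind sums, Cauchy distribution.}

\begin{abstract}
Let $h^-$ be the relative class number of the imaginary subfield of degree $m$
of $\Q(\zeta_p)$. Kummer's conjecture, transposed to this field, predicts that
$h^-\sim 2(p/4\pi^2)^{m/4}$. We find the limit law of the error when
$m\to\infty$ and $m=p^{o(1)}$. After normalization, this error and the error in
the mean square of $L(1,\chi)$ over the odd characters of the field converge to
two independent Cauchy variables. For $m\leq p^{1/25}$ we show that the
prediction is false, and we determine asymptotically how often it fails. We also
prove that, for almost all $p$, it holds simultaneously for all imaginary
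subfields of large degree in this range, with relative error
$(\log m)^{\log 2-1+\varepsilon}$, and that this exponent is optimal. The proofs
use the recent zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\section{Introduction}

In what follows $m\geq 2$ is an even integer and $p\equiv m+1\pmod{2m}$ is a
prime, so that $d=(p-1)/m$ is odd. The letters $q$ and $\ell$ also denote primes.
Let $H$ be the subgroup of order $d$ of ${\mathbb F}_p^*$, and let $\cX_{p,m}^-$
be the set of the $m/2$ odd characters mod $p$ that are trivial on $H$.

The subfield of degree $m$ of $\Q(\zeta_p)$ is imaginary. By
\cite[Chapter 4]{Was}, its relative class number is
\begin{equation}\label{defr}
h_{p,d}^-=w_{p,d}\left(\frac{p}{4\pi^2}\right)^{m/4}\exp\bigl(r(p,m)\bigr),
\qquad
r(p,m):=\log\prod_{\chi\in\cX_{p,m}^-}L(1,\chi),
\end{equation}
where $w_{p,1}=2p$ and $w_{p,d}=2$ for $d>1$. Kummer conjectured in 1851 that
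$r(p,p-1)\to0$. Ankeny and Chowla \cite{AC} proved that $r(p,p-1)=o(\log p)$; see
\cite{KLMSS} for later bounds. Granville \cite{Gra} showed that the
Elliott--Halberstam and Hardy--Littlewood conjectures together contradict
Kummer's conjecture, while the first of them implies it for almost all $p$
\cite{MP}. Under hypotheses of the same kind, Croot and Granville \cite{CG}
studied how often it fails.

For proper subfields, Louboutin and Munsch \cite{LM} bound $h_{p,d}^-$ by means
of the mean square
$$M(p,m):=\frac2m\sum_{\chi\in\cX_{p,m}^-}|L(1,\chi)|^2 .$$
They prove that $M(p,m)\sim\pi^2/6$ for
$d\leq(1/2-\varepsilon)\log p/\log\log p$, which gives
\begin{equation}\label{LMbound}
r(p,m)\leq\frac m4\left(\log\frac{\pi^2}{6}+o(1)\right).
\end{equation}
Munsch and Shparlinski \cite{MS} extended the formula for $M(p,m)$ to
$\phi(d)=o(\log p)$, and to $d\leq p^{1/2-\varepsilon}$ for almost all $p$.
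Louboutin \cite{Lou2} obtained an asymptotic formula for $\log h_{p,d}^-$ for
small $d$. At the other end, for $m=2$, the value $L(1,\chi)$ is distributed like
a random Euler product \cite{Ell,GS}.

We study subfields whose degree tends to infinity but stays below a power of $p$.
For them we determine the size and the distribution of both $r(p,m)$ and
$M(p,m)-\pi^2/6$. We know of no earlier limit law for either quantity in
unbounded degree. Let $\PP$ and $\E$ denote proportion and mean value over the set
$$\cP_m(x):=\{x<p\leq2x:\ p\equiv m+1\ ({\rm mod}\ 2m)\}.$$

\boxedresult{
\begin{theorem}\label{thCauchy}
Let $x\to\infty$ and $m\to\infty$ with $\log m=o(\log x)$. Put
$$U:=\frac{2\log m}{\pi}\,r(p,m),\qquad
V:=\frac{m}{\pi\log m}\left(M(p,m)-\frac{\pi^2}{6}\right).$$
Then $U$ and $V$ converge jointly to independent standard Cauchy variables: for
all real $a$ and $b$,
$$\PP(U\leq a,\ V\leq b)\longrightarrow
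\left(\frac12+\frac{\arctan a}{\pi}\right)
\left(\frac12+\frac{\arctan b}{\pi}\right).$$
\end{theorem}}

Thus $r(p,m)$ is typically of order $1/\log m$, whereas a bound of the shape
\eqref{LMbound} is of order $m$. The Cauchy tail persists for $m$ as large as a
power of $p$, and it extends far enough to contradict the analogue of Kummer's
conjecture.

\boxedresult{
\begin{theorem}\label{thTail}
Let $m\to\infty$ with $m\leq x^{1/25}$. If $0<t\leq\log m$ and
$t\log m\to\infty$, then
$$\PP\bigl(r(p,m)>t\bigr)\sim\PP\bigl(r(p,m)<-t\bigr)\sim\frac{1}{2t\log m}.$$
In particular, along any such sequence of pairs $(x,m)$, every positive real
number is a limit point of the ratios
$h_{p,d}^-\big/\bigl(2(p/4\pi^2)^{m/4}\bigr)$, $p\in\cP_m(x)$.
\end{theorem}}

The series $\sum_m1/(\phi(m)\log m)$ diverges. Hence the average number of
subfields of $\Q(\zeta_p)$ that violate Kummer's formula is unbounded.
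Nevertheless, for a typical prime, no subfield of large degree in our range does
so.

\boxedresult{
\begin{theorem}\label{thAll}
Let $\beta:=1-\log2=0.3068\ldots$ and $\varepsilon>0$.

{\rm(a)} Let $y=y(x)\to\infty$. For all but $o(x/\log x)$ primes $p\in(x,2x]$,
every imaginary subfield of $\Q(\zeta_p)$ of degree $m\in[y,x^{1/25}]$ satisfies
$$|r(p,m)|\leq(\log m)^{-\beta+\varepsilon}.$$

{\rm(b)} Let $y$ be fixed. For all but $o(x/\log x)$ primes $p\in(x,2x]$, some
imaginary subfield of $\Q(\zeta_p)$ of degree $m\in[y,x^{1/25}]$ satisfies
$$|r(p,m)|>(\log m)^{-\beta-\varepsilon}.$$
\end{theorem}}

\begin{remark}
{\rm (i) The inequality $M(p,m)\leq\pi^2/6$ implies the bound
$h_{p,d}^-\leq2(p/24)^{m/4}$ discussed in \cite{LM}. Louboutin \cite{Lou1}
suggested that bounds of this kind hold with probability at least $1/2$. In the
range of Theorem \ref{thCauchy}, the inequality on $M(p,m)$ holds with limiting
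probability exactly $1/2$.

(ii) In terms of Dedekind sums, $M(p,m)=\frac{2\pi^2}{p}\sum_{h\in H}s(h,p)$; see
\cite[Section 3]{LM}. So the statement on $V$ says that
$$\frac{2\pi}{d\log m}\sum_{h\in H,\ h\neq1}s(h,p)$$
is asymptotically standard Cauchy. Vardi \cite{Var} found the same law for
$2\pi s(a,c)/\log c$, as $a/c$ runs over all reduced fractions. For a subgroup,
the index takes the place of the denominator.

(iii) The proofs depend on one recent result, Theorem \ref{QRH} below, which at
present is available as a preprint. It follows from the Riemann hypothesis for
Dedekind zeta functions. Our other tools are classical.}
\end{remark}

Here is the plan. In Section \ref{secLink} we write $r(p,m)$ and $M(p,m)$ as sums
over the prime powers, respectively the fractions, that lie in $\pm H$. As in
\cite{Gra}, the few smallest of them decide the size of the sum. In Section
\ref{secSmall} we compute the probability that given fractions lie in $\pm H$,
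using Kummer fields as Hooley \cite{Hoo} did for Artin's conjecture, and we show
that large fractions contribute little. Section \ref{secCauchy} proves Theorem
\ref{thCauchy} by a Poisson approximation, in the spirit of Gallagher \cite{Gal}.
The difficulty there is that the fractions involved satisfy many multiplicative
relations. Theorems \ref{thTail} and \ref{thAll} are proved in Sections
\ref{secTail} and \ref{secAll}. The exponent $\beta$ arises because $p-1$
normally has about $(\log w)^{\log2}$ divisors up to $w$.

From now on $x$ is large and $m\leq x^{1/25}$.

\section{Sums over the subgroup}\label{secLink}

\subsection{Results on the zeros of $L$-functions}

The quasi-Riemann hypothesis for Dirichlet $L$-functions was obtained in
\cite{Ope} and extended to all number fields in \cite{CT}. We use the following
form.

\begin{theorem}\label{QRH}{\rm\cite[Main theorem]{Liu}.}
There is an absolute constant $\Theta<7/8$ such that no $L$-function of a Hecke
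character of finite order, over any number field, vanishes in $\Re s>\Theta$.
\end{theorem}

\begin{lemma}\label{PIT}
For $\chi$ non-principal mod $p$ and $t\geq2$ we have
$\sum_{n\leq t}\Lambda(n)\chi(n)\ll t^{7/8}\log p$. If $L/\Q$ is Galois, of
degree $n_L$ and root discriminant $\delta_L$, then the number of primes in
$(x,2x]$ that split completely in $L$ is
$$\frac1{n_L}\int_x^{2x}\frac{dt}{\log t}+O\bigl(x^{7/8}\log(2\delta_L)\bigr).$$
The implied constants are absolute.
\end{lemma}

\begin{proof}
By Theorem \ref{QRH} and the functional equation, all non-trivial zeros have real
part in $[1-\Theta,\Theta]$. We insert this, in place of the Riemann hypothesis,
in the truncated explicit formula \cite[Sections 7--9]{LO}. This gives
$\psi(t,\chi)\ll t^\Theta\log t\,\log(pt)$ and
$$\psi_L(t)=t+O\bigl(n_Lt^\Theta\log t\,\log(\delta_Lt)\bigr).$$
In $\psi_L(t)$, the proper powers and the prime ideals of degree at least two
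contribute $O(n_L\sqrt t\log t)$. The ramified prime ideals of degree one
contribute $O(n_L\log\delta_L)$. Each remaining prime ideal is one of the $n_L$
ideals above a completely split prime. Partial summation concludes the proof.
\end{proof}

We shall bound $\delta_L$ by \cite[Proposition 6]{Ser}:
\begin{equation}\label{Serre}
\log\delta_L\leq\log n_L+\sum_{q\ {\rm ramified\ in}\ L}\log q .
\end{equation}

\subsection{Link with $r(p,m)$ and $M(p,m)$}

The letter $\rho$ always denotes a rational number greater than $1$. If
$\rho=a/b$ in lowest terms, we call $N(\rho):=ab$ its height. We have
\begin{equation}\label{count}
\#\{\rho:N(\rho)\leq Z\}=\frac12\sum_{1<n\leq Z}2^{\omega(n)}
\sim\frac3{\pi^2}Z\log Z .
\end{equation}
Since $d$ is odd, $-1\notin H$. We set $\xi(\rho)=\xi_{p,m}(\rho):=\pm1$ if
$p\nmid ab$ and $\pm\rho\in H$, and $\xi(\rho):=0$ otherwise. By orthogonality,
\begin{equation}\label{orth}
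\sum_{\chi\in\cX_{p,m}^-}\chi(a)\overline{\chi(b)}
=\sum_{\chi\in\cX_{p,m}^-}\chi(b)\overline{\chi(a)}=\frac m2\,\xi(\rho).
\end{equation}

\begin{lemma}\label{trunc}
For $p\in\cP_m(x)$ we have
\begin{align*}
r(p,m)&=\frac m2\sum_{1<n\leq x^3}\frac{\Lambda(n)\xi(n)}{n\log n}+O(x^{-1/4}),\\
M(p,m)&=\frac{\pi^2}{6}+\frac{\pi^2}{3}\sum_{N(\rho)\leq x^3}
\frac{\xi(\rho)}{N(\rho)}+O(x^{-1/4}).
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{PIT}, the series $\sum\Lambda(n)\chi(n)/(n\log n)$ converges to a
logarithm of $L(1,\chi)$, and its tail beyond $x^3$ is $O(x^{-3/8}\log x)$. By
\eqref{orth}, the sum of these series over $\cX_{p,m}^-$ is real, so it equals
$r(p,m)$. The first formula follows.

Partial sums of $\chi$ are bounded by $p$. The hyperbola method and M\"obius
inversion therefore give
$$\sum_{ab\leq t,\ (a,b)=1}\chi(a)\overline{\chi(b)}\ll p\sqrt t\log 2t .$$
The corresponding Dirichlet series is
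$L(s,\chi)L(s,\overline\chi)/L(2s,\chi_0)$, with $\chi_0$ principal. Hence
$$\frac{|L(1,\chi)|^2}{L(2,\chi_0)}
=\sum_{ab\leq x^3,\ (a,b)=1}\frac{\chi(a)\overline{\chi(b)}}{ab}
+O(x^{-1/2}\log x).$$
We conclude by \eqref{orth}, since $L(2,\chi_0)=\pi^2/6+O(x^{-2})$.
\end{proof}

\section{Fractions lying in the subgroup}\label{secSmall}

\subsection{Kummer fields}

Set $\eta:=mx^{-1/8}(\log x)^2$. Since $3/25-1/8=-1/200$, we have
\begin{equation}\label{eta}
\eta\,(\log x)^4\ll m^{-2}x^{-1/250}\leq m^{-21/10}.
\end{equation}
We write $v_q$ for the $q$-adic valuation.

\begin{lemma}\label{proba}
Fix $k\geq1$ and let $\rho_1,\dots,\rho_k$ have height at most $x^3$.
\begin{enumerate}
\item[{\rm(i)}] Suppose that there are primes $q_i\nmid m$ with
$v_{q_i}(\rho_i)=\pm1$ and $v_{q_i}(\rho_j)=0$ for $j<i$. Let $g\leq m$ be a
positive integer coprime to $mq_1\cdots q_k$, and let $\sigma_i\in\{\pm1\}$. Then
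$$\PP\bigl(g\mid p-1\ \hbox{and}\ \xi(\rho_i)=\sigma_i\ \hbox{for all }i\bigr)
=\frac{1}{\phi(g)m^k}+O_k(\eta).$$
\item[{\rm(ii)}] If $\Delta$ is a non-zero $k\times k$ minor of the matrix
$(v_q(\rho_i))_{q,i}$, then
$$\PP\bigl(\xi(\rho_i)\neq0\ \hbox{for all }i\bigr)\ll_k|\Delta|m^{-k}+\eta .$$
\item[{\rm(iii)}] If some prime $q\nmid m$ has $v_q(\rho_1)=\pm1$ and
$v_q(\rho_2)=0$, then $\E\,\xi(\rho_1)\xi(\rho_2)\ll\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix signs $\sigma_i$, put $\alpha_i=\sigma_i\rho_i$, and take $g=1$ in (ii) and
(iii). For $n\in\{gm,2gm\}$ let
$L_n=\Q(\zeta_n,\alpha_1^{1/m},\dots,\alpha_k^{1/m})$. By Kummer theory,
$[L_n:\Q]=\phi(n)m^k/\#W_n$, where
$$W_n=\bigl\{w\in(\Z/m\Z)^k:\ \alpha_1^{w_1}\cdots\alpha_k^{w_k}
\hbox{ is an $m$-th power in }\Q(\zeta_n)\bigr\}.$$
The group $H$ consists of the $m$-th powers mod $p$. So, with $O(k)$ exceptions,
the primes of $\cP_m(x)$ with $g\mid p-1$ and $\xi(\rho_i)=\sigma_i$ for all $i$
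are the primes of $(x,2x]$ that split completely in $L_{gm}$ but not in
$L_{2gm}$. By \eqref{Serre}, $\log\delta_{L_n}\ll_k\log x$. We apply Lemma
\ref{PIT} to these two fields, and also to $\Q(\zeta_m)$ and $\Q(\zeta_{2m})$. As
$\phi(2m)=2\phi(m)$, we get
\begin{equation}\label{size}
\#\cP_m(x)=\frac{1+O(\eta)}{2\phi(m)}\int_x^{2x}\frac{dt}{\log t},
\end{equation}
and the probability of our event is
\begin{equation}\label{main}
\frac{2\,\#W_{gm}-\#W_{2gm}}{\phi(g)m^k}+O_k(\eta).
\end{equation}

Suppose that $\alpha\in\Q^*$ equals $\gamma^m$ with $\gamma\in\Q(\zeta_n)$. A
prime $q\nmid n$ is unramified in $\Q(\zeta_n)$, so $m\mid v_q(\alpha)$.
Moreover, every conjugate of $\gamma\overline\gamma$ equals $|\alpha|^{2/m}$.
This number is therefore rational, so $m\mid2v_q(\alpha)$ for every prime $q$.

In case (i), the first fact gives successively $w_k=0,\dots,w_1=0$, so
$W_n=\{0\}$. In case (ii), let $A$ be the submatrix with determinant $\Delta$.
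The second fact gives $2Aw\equiv0\pmod m$, so $\#W_m\leq2^k|\Delta|$, and we sum
over the signs. In case (iii), $w_1=0$ on $W_n$. The main term of \eqref{main}
then does not depend on $\sigma_1$, and it cancels when we sum with the weights
$\sigma_1\sigma_2$.
\end{proof}

By (ii) and \eqref{eta}, $\PP(\xi(\rho)\neq0)\ll1/m$ if $N(\rho)$ is not
squarefull, and $\PP(\xi(\rho)\neq0)\ll(\log N(\rho))/m$ always. There are
$O(\sqrt Z)$ squarefull integers up to $Z$. Hence, for $2\leq Z\leq x^3$,
\begin{align}
\PP\bigl(\xi(n)\neq0\hbox{ for some prime power }n\leq Z\bigr)
&\ll\frac{Z}{m\log Z},\label{smallq}\\
\PP\bigl(\xi(\rho)\neq0\hbox{ for some $\rho$ with }N(\rho)\leq Z\bigr)
&\ll\frac{Z\log Z}{m}.\label{smallrho}
\end{align}

\subsection{The contribution of large fractions}

\begin{proposition}\label{variance}
Let $c_\rho\in[-1,1]$ vanish unless $m^{9/10}<N(\rho)\leq x^3$. Then
$$\E\Bigl(\sum_\rho\frac{c_\rho\,\xi(\rho)}{N(\rho)}\Bigr)^2
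\ll\frac1m\sum_\rho\frac{c_\rho^2}{N(\rho)^2}+m^{-21/10}.$$
\end{proposition}

\begin{proof}
Put $Z=m^{9/10}$. We expand the square and apply Lemma \ref{proba} to each pair
$(\rho,\rho')$. The error terms contribute $O(\eta(\log x)^4)$ in total, which is
acceptable by \eqref{eta}. The pairs $\rho=\rho'$ with $N(\rho)$ not squarefull
give the first term of the bound.

Consider the other multiplicatively dependent pairs, say with
$N(\rho')\leq N(\rho)=n$. Both fractions are positive powers of one rational
number, so $n$ is squarefull. Given $n$, there are at most $\tau(n)$ choices for
$\rho$, and then $O(\log n)$ for $\rho'$. By Lemma \ref{proba}(ii) with $k=1$,
these pairs contribute
$$\ll\frac1{mZ}\sum_{n>Z,\ n\ {\rm squarefull}}\frac{\tau(n)(\log n)^2}{n}
\ll m^{-1}Z^{-4/3}=m^{-11/5}.$$

For an independent pair, put $n=N(\rho)N(\rho')>Z^2$. By Lemma \ref{proba}(iii),
we may assume that each prime dividing $n$ exactly once divides $m$. Then
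$n=n_1n_2$ with $n_1\mid m$ and $n_2$ squarefull. Each $n$ comes from at most
$\tau_4(n)$ pairs, and each pair has a non-zero minor $\Delta\ll(\log n)^2$.
Since $\tau_4(n)(\log n)^2/n\ll Z^{-2/3}n^{-3/5}$, Lemma \ref{proba}(ii) bounds
the contribution by
$$\ll m^{-2}Z^{-2/3}\,\tau(m)\sum_{n_2\ {\rm squarefull}}n_2^{-3/5}
\ll m^{-5/2}.$$
This proves the proposition.
\end{proof}

Let $\cQ_m(X)$ be the set of primes $q\nmid m$ with $m^{9/10}<q\leq X$, and put
$$S_X(p,m):=\frac m2\sum_{q\in\cQ_m(X)}\frac{\xi(q)}{q}.$$

\begin{corollary}\label{reduction}
If $m^{9/10}\leq X\leq x^3$ and $t\geq m^{-1/50}$, then
$$\PP\bigl(|r(p,m)-S_X(p,m)|>t\bigr)\ll\frac{m}{t^2X\log m}+m^{-1/20}.$$
\end{corollary}

\begin{proof}
We use Lemma \ref{trunc}, whose error term is less than $t/2$. By
\eqref{smallq}, all terms with $n\leq m^{9/10}$ vanish, except with probability
$O(m^{-1/10})$. The other terms missing from $S_X$ come from primes $q>X$, from
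proper prime powers above $m^{9/10}$, and from at most one prime factor of $m$.
Over these $n$ we have $\sum n^{-2}\ll1/(X\log m)+m^{-27/20}$. By Proposition
\ref{variance}, their contribution to $r(p,m)$ has mean square
$\ll m/(X\log m)+m^{-1/10}$. Chebyshev's inequality gives the result.
\end{proof}

\section{Proof of Theorem \ref{thCauchy}}\label{secCauchy}

Write $\cL=\log m$. As $\cL=o(\log x)$, we have $\eta=o(m^{-A})$ for every fixed
$A$. Fix real numbers $u,v$ and a large number $T$, and put $\kappa=T^{-4}$. The
terms $o(1)$ below refer to $m\to\infty$ with these parameters fixed.

\subsection{Reduction to finite sums}

Let $q(\rho)$ be the largest prime factor of $N(\rho)$. Let $\cA$ be the set of
primes in $(m\cL/T,\,Tm\cL]$. Let $\cB^*$ be the set of $\rho$ with
$m/(T\cL)<N(\rho)\leq Tm/\cL$, and put
$$\cB:=\{\rho\in\cB^*:\ q(\rho)>m^\kappa,\ \ q(\rho)\nmid m,\ \
q(\rho)^2\nmid N(\rho)\}.$$
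We claim that, for large $m$,
\begin{equation}\label{discard}
\#(\cB^*\setminus\cB)\ll\kappa Tm .
\end{equation}
Put $Z=Tm/\cL$. By \eqref{count}, a prime power $q^a$ divides $N(\rho)$ for
$O(q^{-a}Z\log Z)=O(Tm/q^a)$ of the $\rho\in\cB^*$. So the fractions that satisfy
the first condition but not both of the others number $o(m)$. By the same
estimate, the sum of $\log N(\rho)$ over the $\rho\in\cB^*$ with
$q(\rho)\leq m^\kappa$ is
$$\ll Tm\sum_{q\leq m^\kappa,\ a\geq1}\frac{\log q}{q^a}\ll\kappa Tm\cL .$$
Since $\log N(\rho)\gg\cL$ on $\cB^*$, this proves \eqref{discard}.

Now set
$$U':=\frac{m\cL}{\pi}\sum_{q\in\cA}\frac{\xi(q)}{q},\qquad
V':=\frac{\pi m}{3\cL}\sum_{\rho\in\cB}\frac{\xi(\rho)}{N(\rho)},$$
and compare them with $U$ and $V$ by Lemma \ref{trunc}. By \eqref{smallq} and
\eqref{smallrho}, the terms of $U$ with $n\leq m\cL/T$ and the terms of $V$ with
$N(\rho)\leq m/(T\cL)$ all vanish, except with probability $O(1/T)$. By
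Proposition \ref{variance} and \eqref{discard}, the sums of the other omitted
terms have mean square
$$\ll m\cL^2\cdot\frac1{Tm\cL^2}+o(1)\qquad\hbox{and}\qquad
\ll\frac m{\cL^2}\left(\frac{\cL^2}{Tm}
+\kappa Tm\cdot\frac{T^2\cL^2}{m^2}\right)+o(1)$$
respectively. Both are $O(1/T)+o(1)$. Therefore
\begin{equation}\label{compare}
\E\,e^{i(uU+vV)}=\E\,e^{i(uU'+vV')}+O_{u,v}(T^{-1/2})+o(1).
\end{equation}

\subsection{Multiplicative relations}

For large $m$ the sets $\cA$ and $\cB$ are disjoint. Their union $\cR$ has
$O_T(m)$ elements. Each $\rho\in\cR$ satisfies $q(\rho)\nmid m$ and
$v_{q(\rho)}(\rho)=\pm1$. We say that two distinct elements of $\cR$ are
\emph{linked} if $q(\rho)=q(\rho')$. The elements of $\cA$ are linked to nothing,
and a given prime is equal to $q(\rho)$ for $O_T(m^{1-\kappa})$ elements of
$\cB$. So there are $O_T(m^{2-\kappa})$ linked pairs.

A subset of $\cR$ without linked pairs, ordered by increasing $q(\rho)$,
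satisfies the hypothesis of Lemma \ref{proba}(i). The next lemma shows that the
other subsets are negligible.

\begin{lemma}\label{linked}
Fix $j\geq2$. The expected number of $j$-element subsets of $\cR$ that contain a
linked pair, and on which $\xi$ does not vanish, is $o(1)$.
\end{lemma}

\begin{proof}
The implied constants may depend on $j$ and $T$. Let $\nu$ be the number of
$\rho\in\cR$ with $\xi(\rho)\neq0$. Let $E$ be the event that
$\xi(\rho)\xi(\rho')\neq0$ for some linked pair. The quantity to be bounded is at
most $\E(1_E\nu^j)\leq(\PP(E)\,\E\nu^{2j})^{1/2}$.

A linked pair is multiplicatively independent. Otherwise, comparing valuations at
$q(\rho)$ would give $\rho'=\rho^{\pm1}$, which is impossible for distinct
numbers greater than $1$. By Lemma \ref{proba}(ii), $\PP(E)\ll m^{-\kappa}\cL^2$.

Next, expand $\nu^{2j}$ as a sum over $2j$-tuples. In each tuple select a maximal
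multiplicatively independent subfamily, of size $k$ say. There are $O(m^k)$ such
subfamilies. For each of them, choose $k$ primes at which the matrix of
valuations has a non-zero minor. This minor is $O(\cL^k)$. Any other member of the
tuple has its vector of valuations in the $\Q$-span of those of the subfamily. It
is therefore determined by its valuations at the $k$ chosen primes, which leaves
$O(\cL^k)$ possibilities. By Lemma \ref{proba}(ii), the probability that $\xi$
does not vanish on the tuple is $O(\cL^km^{-k})$. Hence
$\E\nu^{2j}\ll\cL^{O(1)}$, and the lemma follows.
\end{proof}

\subsection{The characteristic function}

Write $uU'+vV'=\sum_{\rho\in\cR}w_\rho\xi(\rho)$, and put
$$z_\rho:=e^{iw_\rho\xi(\rho)}-1,\qquad
\mu_\rho:=\frac2m(\cos w_\rho-1),\qquad\mu:=\sum_{\rho\in\cR}\mu_\rho .$$
Let $e_j$ be the $j$-th elementary symmetric function. For every $k\geq1$,
\begin{equation}\label{Bonf}
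\Bigl|\prod_\rho(1+z_\rho)-\sum_{j<k}e_j(z)\Bigr|\leq e_k(|z|).
\end{equation}
Indeed, the difference equals
$\sum_{\rho_1<\dots<\rho_k}z_{\rho_1}\cdots z_{\rho_k}
\prod_{\rho>\rho_k}(1+z_\rho)$, and $|1+z_\rho|=1$.

We have $|z_\rho|\leq2$, and $z_\rho=0$ if $\xi(\rho)=0$. For a subset $J$ of
fixed size without linked pairs, Lemma \ref{proba}(i) gives
$$\E\prod_{\rho\in J}z_\rho=\prod_{\rho\in J}\mu_\rho+O(\eta).$$
In the expansion of $\mu^j$, the tuples with a repetition or a linked pair
contribute $O_{j,T}(m^{-\kappa})$. With Lemma \ref{linked}, we obtain for fixed
$j$ and $k$
$$\E\,e_j(z)=\frac{\mu^j}{j!}+o(1),\qquad
\E\,e_k(|z|)\leq\frac{(4\#\cR/m)^k}{k!}+o(1).$$
Here $|\mu|\leq4\#\cR/m\ll_T1$. We take mean values in \eqref{Bonf}, and let
first $m$ and then $k$ tend to infinity. This gives
$\E\,e^{i(uU'+vV')}=e^\mu+o(1)$.

Write $q=\theta m\cL$ on $\cA$ and $N(\rho)=\theta m/\cL$ on $\cB$. By the prime
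number theorem, \eqref{count} and \eqref{discard},
$$\mu=-2\int_{1/T}^T\Bigl(1-\cos\frac{u}{\pi\theta}\Bigr)d\theta
-\frac6{\pi^2}\int_{1/T}^T\Bigl(1-\cos\frac{\pi v}{3\theta}\Bigr)d\theta
+O(T^{-3})+o(1).$$
Since $\int_0^\infty(1-\cos(c/\theta))\,d\theta=\pi|c|/2$, the two integral terms
tend to $-|u|$ and $-|v|$ as $T\to\infty$. In view of \eqref{compare}, we
conclude that
$$\E\,e^{i(uU+vV)}\longrightarrow e^{-|u|-|v|}.$$
This is the characteristic function of two independent standard Cauchy variables.
Theorem \ref{thCauchy} follows from L\'evy's continuity theorem.

\section{Proof of Theorem \ref{thTail}}\label{secTail}

Put $\lambda=t\log m$, so that $\lambda\to\infty$ and $\lambda\leq(\log m)^2$.
Fix $0<\delta<1$ and take $X=\lambda^{1/4}m/t=m^{1+o(1)}$. By Corollary
\ref{reduction},
$$\PP\bigl(|r(p,m)-S_X(p,m)|>\delta t\bigr)
\ll\delta^{-2}\lambda^{-5/4}+m^{-1/20}=o(1/\lambda).$$
We have $\#\cQ_m(X)\ll m\lambda^{-3/4}$. By Lemma \ref{proba}(i) and \eqref{eta},
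\begin{equation}\label{two}
\sum_{q,q'\in\cQ_m(X),\ q\neq q'}\PP\bigl(\xi(q)\xi(q')\neq0\bigr)
\ll\lambda^{-3/2}=o(1/\lambda).
\end{equation}
So, except with probability $o(1/\lambda)$, the sum $S_X$ has at most one
non-zero term and lies within $\delta t$ of $r(p,m)$.

For fixed $c>0$, let $E_c$ be the event that $\xi(q)=1$ for some $q\in\cQ_m(X)$
with $m/(2q)>ct$. Outside the exceptional set, $E_{1+\delta}$ implies $r(p,m)>t$,
which in turn implies $E_{1-\delta}$. By the prime number theorem, there are
$(1+o(1))m/(2c\lambda)$ primes $q$ in question. Lemma \ref{proba}(i), \eqref{two}
and inclusion--exclusion give
$$\PP(E_c)=\frac{1+o(1)}{2c\lambda}.$$
Letting $\delta\to0$, we get $\PP(r(p,m)>t)\sim1/(2\lambda)$. The same argument
with $\xi(q)=-1$ treats the lower tail.

Finally, fix $0<t_1<t_2$ and subtract the estimates for $t_1$ and $t_2$. For
large $m$, we see that $r(p,m)$ takes values both in $(t_1,t_2]$ and in
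$[-t_2,-t_1)$. By \eqref{defr}, this proves the assertion on limit points.

\section{Proof of Theorem \ref{thAll}}\label{secAll}

We may assume that $\varepsilon<\beta$.

\subsection{The upper bound}

Let $\delta=\varepsilon/2$, and let $\omega(n,w)$ be the number of primes
$\ell\leq w$ dividing $n$. We call $p\in(x,2x]$ \emph{normal} if
$$\omega(p-1,w)\leq(1+\delta)\log\log w\qquad(y\leq w\leq x^{1/25}).$$
Almost all primes are normal. Indeed, Tur\'an's argument and the
Bombieri--Vinogradov theorem show that, for $3\leq w\leq x^{1/25}$, the mean
square of $\omega(p-1,w)-\log\log w$ over $p\in(x,2x]$ is $O(\log\log w)$. Define
$w_j$ by $\log\log w_j=(1+\delta/3)^j\log\log y$. The inequality
$$\omega\bigl(p-1,\min(w_j,x^{1/25})\bigr)\leq(1+\delta/3)\log\log w_j$$
fails for a proportion $O_\delta(1/\log\log w_j)$ of the primes. The sum of these
proportions over $j\geq0$ is $o(1)$, and a prime satisfying all these
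inequalities is normal.

\begin{lemma}\label{sieve}
Let $y\leq m\leq x^{1/25}$, $\cL=\log m$ and $q\in\cQ_m(x^3)$. Then
$$\PP\bigl(p\hbox{ is normal and }\xi(q)\neq0\bigr)
\ll\frac{2^{-\omega(m)}}{\phi(m)}\,\cL^{(1+\delta)\log2-1/2}.$$
\end{lemma}

\begin{proof}
Let $\cS_0$ be the set of primes $\ell\leq m^{1/3}$ with $\ell\nmid m$. They are
odd and different from $q$. If $g\leq m^{2/3}$ is a product of distinct primes of
$\cS_0$, then Lemma \ref{proba}(i) gives
$$\PP\bigl(g\mid p-1,\ \xi(q)\neq0\bigr)=\frac2{m\phi(g)}+O(\eta).$$
For any $\cS\subseteq\cS_0$, Selberg's upper bound sieve \cite[Chapters 3--4]{HR}
yields
$$\PP\bigl(\xi(q)\neq0,\ \ell\nmid p-1\hbox{ for all }\ell\in\cS\bigr)
\ll\frac1m\prod_{\ell\in\cS}\Bigl(1-\frac1{\ell-1}\Bigr)+\eta\,m^{2/3}\cL^2 .$$
By \eqref{eta}, the last term may be dropped. Let $k(p)$ be the number of
$\ell\in\cS_0$ dividing $p-1$. Averaging over all subsets $\cS$, we get
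$$\E\bigl(2^{-k(p)}|\xi(q)|\bigr)
\ll\frac1m\prod_{\ell\in\cS_0}\Bigl(1-\frac1{2(\ell-1)}\Bigr)
\ll\frac{\cL^{-1/2}}{\phi(m)} .$$
For normal $p$ we have $k(p)+\omega(m)\leq\omega(p-1,m)\leq(1+\delta)\log\cL$.
The lemma follows.
\end{proof}

Take $t=\cL^{-\beta+\varepsilon}$ and $X=m\cL^2$. Since $2\beta<1$, Corollary
\ref{reduction} gives $\PP(|r-S_X|>t/2)\ll\cL^{-2}$. If $|S_X|>t/2$, then
$$\sum_{q\in\cQ_m(X)}|\xi(q)|\min\Bigl(1,\frac m{qt}\Bigr)\geq1 .$$
On the other hand, $\sum_{q\leq X}\min(1,m/(qt))\ll m\log\cL/(t\cL)$. By Lemma
\ref{sieve} and $m/\phi(m)\ll\log\cL$, it follows that
$$\PP\bigl(p\hbox{ is normal and }|r(p,m)|>t\bigr)
\ll_\varepsilon2^{-\omega(m)}\cL^{-1/2-\varepsilon/2}+\cL^{-2}.$$
We multiply by $\#\cP_m(x)$, given by \eqref{size}, and sum over $m$. Since
$$\sum_{m\leq w}\frac{2^{-\omega(m)}}{\phi(m)}\ll(\log w)^{1/2}
\qquad\hbox{and}\qquad\sum_{m\leq w}\frac1{\phi(m)}\ll\log w,$$
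the normal primes that violate (a) number
$O_\varepsilon\bigl((\log y)^{-\varepsilon/2}x/\log x\bigr)$. This proves (a).

\subsection{Optimality of the exponent}

We use Kleitman's form of the Littlewood--Offord lemma.

\begin{lemma}\label{Kleitman}{\rm\cite{Kle}, \cite[Chapter 4]{Bol}.}
Let ${\bf v}_1,\dots,{\bf v}_\nu$ be vectors of norm at least $a$ in a real
normed space. At most $\binom{\nu}{\lfloor\nu/2\rfloor}$ choices of signs put the
sum $\sum\pm{\bf v}_i$ in a given set of diameter less than $2a$.
\end{lemma}

Let $z\geq y$ be large. In this subsection we put $\cL=\log z$,
$\delta=\varepsilon/5$, $T=\cL^{\beta+4\delta}$ and $X=\exp(2\cL^{1+\delta})$. We
let first $x$ and then $z$ tend to infinity, and $o(1)$ refers to the second
limit.

\medskip
\noindent{\it Step 1: many well spaced degrees.}
Let $\ell_0$ be the least prime factor of $p-1$ above $z$. Let $F$ be the largest
divisor of $p-1$ composed of primes $\ell\leq\ell_0$. Let $F_0$ be the product of
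the odd primes $\ell\leq z$ dividing $p-1$, and put
$$D:=\sum_{ab\mid F_0,\ 1/2<a/b<2}2^{-\omega(ab)}.$$
We claim that, for a set of primes of density $1-o(1)$, the prime $\ell_0$ exists
and
\begin{equation}\label{typical}
\log F\leq\cL^{1+\delta},\qquad\omega(F_0)\geq(1-\delta)\log\cL,\qquad
D\leq\cL^\delta .
\end{equation}
By the prime number theorem in progressions, we may compute densities as if the
valuations $v_\ell(p-1)$ were independent, with $\ell^a\mid p-1$ having
probability $1/\phi(\ell^a)$. Put $w=z^{\log\cL}$. There is a prime factor in
$(z,w]$ with probability $1-o(1)$, and $\sum_{\ell\leq w}v_\ell(p-1)\log\ell$ has
mean $O(\cL\log\cL)$. This gives the first inequality. The second follows from
Chebyshev's inequality. For the third, we use the standard estimate
$\sum_{a/2<b<2a}2^{-\omega(b)}/\phi(b)\ll(\log2a)^{-1/2}$. It bounds the mean of
$D$ by
$$\ll\sum_{a}\frac{2^{-\omega(a)}}{\phi(a)\sqrt{\log2a}}\ll\log\cL,$$
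where $a$ runs over the squarefree integers with no prime factor above $z$.
Markov's inequality completes the proof of the claim.

Only finitely many values of $F$ satisfy \eqref{typical}, and we fix one of them.
It determines $\ell_0$ and $F_0$. Exactly $2^{\omega(F_0)}D$ pairs of divisors of
$F_0$ have their ratio in $(1/2,2)$. By the Cauchy--Schwarz inequality, used as in
\cite{HT}, the divisors of $F_0$ meet at least
$2^{\omega(F_0)}/D\geq\cL^{\log2-2\delta}$ dyadic intervals. So we can choose a
set $\cM$ of $\gg\cL^{\log2-2\delta}$ integers of the form
$$m=2^{v_2(F)}\ell_0\,g,\qquad g\mid F_0,$$
for which the intervals $I_m=(Tm,2Tm]$ are disjoint. Each $m\in\cM$ is the degree
of an imaginary subfield of $\Q(\zeta_p)$, and $z<m\leq X^{1/2}$. Moreover
$I_m\subset(\ell_0,X]$, and
\begin{equation}\label{mass}
\sum_{m\in\cM}\ \sum_{q\in I_m}\frac2m
\gg\cL^{\log2-2\delta}\,\frac{T}{\cL^{1+\delta}}=\cL^\delta .
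\end{equation}

\medskip
\noindent{\it Step 2: one of the sums $S_X$ is large.}
Let $n=F\prod_{\ell\leq\ell_0}\ell$, and put
$$L_0=\Q\bigl(\zeta_n,\ q^{1/F}:q\leq\ell_0\bigr),\qquad
L=L_0\bigl(q^{1/F}:\ell_0<q\leq X\bigr).$$
The primes $q>\ell_0$ are unramified in $L_0$. By Kummer theory,
${\rm Gal}(L/L_0)$ is the product of one copy of the group $\mu_F$ of $F$-th roots
of unity for each $q\in(\ell_0,X]$. The class of $p$ mod $n$ decides whether $p$
has our value of $F$. By the Chebotarev theorem, the Frobenius $\gamma$ of such a
prime is therefore equidistributed, up to conjugacy, in a union of cosets of
${\rm Gal}(L/L_0)$.

Put $f(q)=\gamma(q^{1/F})/q^{1/F}$. This root of unity is congruent to
$q^{(p-1)/F}$ modulo a prime above $p$. So, for $m\in\cM$, we have
$\xi_{p,m}(q)=\pm1$ exactly when $f(q)^{F/m}=\pm1$. On each coset, the $f(q)$ with
$q\leq\ell_0$ are constant, and those with $\ell_0<q\leq X$ are independent and
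uniform in $\mu_F$.

Let $\nu$ be the number of primes $q$ such that $q\in I_m$ and
$\xi_{p,m}(q)\neq0$ for some $m\in\cM$. It is a sum of independent indicator
variables, and its mean is the left side of \eqref{mass}. Hence
$\nu\gg\cL^\delta$ with probability $1-o(1)$. Each of these $\nu$ primes
contributes to the vector $(S_X(p,m))_{m\in\cM}$ a term of supremum norm at least
$1/(4T)$.

All the quotients $F/m$ are odd. So replacing $f(q)$ by $-f(q)$ changes the sign
of the term of $q$, and changes neither the other terms nor $\nu$. We condition on
everything except these $\nu$ signs and apply Lemma \ref{Kleitman}. The
conditional probability that the vector has norm at most $1/(5T)$ is
$O(\nu^{-1/2})$. These estimates are uniform in $F$. Therefore
\begin{equation}\label{large}
\max_{m\in\cM}|S_X(p,m)|>\frac1{5T}
\end{equation}
for a set of primes of density $1-o(1)$.

\medskip
\noindent{\it Step 3: return to $r(p,m)$.}
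Apply Corollary \ref{reduction} with $t=1/(10T)$, together with \eqref{size}. The
primes for which $|r(p,m)-S_X(p,m)|>1/(10T)$ for some imaginary subfield of degree
$m\in(z,X^{1/2}]$ have upper density
$$\ll\sum_{m>z}\frac1{\phi(m)}\Bigl(\frac{T^2}{m}+m^{-1/20}\Bigr)=o(1).$$
By \eqref{large}, outside a set of upper density $o(1)$ there is a degree
$m\in(z,X^{1/2}]$ with
$$|r(p,m)|>\frac1{10T}>(\log m)^{-\beta-\varepsilon}.$$
Letting $z\to\infty$ proves (b).

\section{Concluding remarks}

Our results do not cover small $d$. In particular, they do not decide Kummer's
original conjecture, which is the case $d=1$. The restriction on $m$ comes from
\eqref{eta}. With the auxiliary exponents adjusted, a zero-free half-plane
$\Re s>\Theta$ allows any exponent less than $(1-\Theta)/3$ in place of $1/25$.
Proofs of the Riemann hypothesis for all Dedekind zeta functions have just been
announced, see \cite{ERH}. We have not used them. They would give any exponent
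less than $1/6$.

We conjecture that Theorem \ref{thCauchy} remains true for
$m\leq x^{1-\varepsilon}$. For the full cyclotomic field, we expect
$\frac2\pi\,r(p,p-1)\log p$ to be asymptotically standard Cauchy. Our method would
then require a Poisson law for the primes $kp\pm1$ with $k\ll\log p$, which we
cannot prove.

\end{document}
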